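\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MLD}{\mathrm{MLD}_{F}(X)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Surfaces of Gaussian Maximum Likelihood Degree 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all projective surfaces of Gaussian maximum likelihood degree $1$. The ambient dimension is arbitrary, and the likelihood may be defined by any homogeneous rational function of nonzero degree. The nonlinear surfaces form six explicit families. On the plane there are four families and three sporadic functions. This extends Gustafsson's classification of curves and Dolgachev's classification of homaloidal polynomials in three variables.
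\end{abstract}

\maketitle

\section{Introduction}

A centered Gaussian model is a set of concentration matrices $K$. It is fitted to a sample covariance matrix $S$ by maximizing $\log\det K-\mathrm{trace}(SK)$, and the number of complex critical points of this problem is its maximum likelihood degree \cite{SU10}. We use the coordinate-free version from \cite{ML1,DRGS22,Gus23}. Let $X\subset\PP\LL$ be an irreducible variety and $F$ a homogeneous rational function of degree $d\neq0$ on the complex vector space $\LL$. For general $u\in\LL^*$, the number of critical points of
$$
\ell_{F,u}(x)=\log F(x)-u(x)
$$
on the smooth part of the cone over $X$, away from the divisor of $F$, is denoted by $\MLD$. It equals $1$ exactly when the maximum likelihood estimator (MLE) is a rational function of $u$. The MLE is then $-\nabla\log\Phi$ for a solution $\Phi$ of the \emph{homaloidal PDE} $\Phi=F\circ(-\nabla\log\Phi)$. The problem of describing all solutions was posed in \cite{ML1}.

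Gustafsson solved this problem for curves and polynomials $F$ \cite[Theorem~1.2]{Gus23}. A nonlinear curve has rational MLE if and only if it is planar and $F$ agrees on it with a power of a linear form that is a point of multiplicity $\deg X^\vee-1$ on $X^\vee$. For surfaces there are partial results. Gustafsson found a family of developable surfaces in $\PP^3$ \cite[Section~5]{Gus23}. For linear $F$ the solutions correspond to duals of monoid hypersurfaces \cite[Theorem~6.2]{ML1}. For $X=\PP^2$ and polynomial $F$ the answer is due to Dolgachev \cite{Dol00} and Dimca and Papadima \cite{DP03}.

We give the complete classification in dimension two, with no assumption on the singularities of $X$, on its codimension, or on $F$. Since $\MLD$ only depends on the restriction of $F$ to the cone over $X$, we may assume that $X$ spans $\PP\LL$. Let $h$ be a function on $\LL^*$ that is homogeneous of degree one and has a nonzero power that is a rational function. Then $[\nabla h]\colon\PP\LL^*\dashrightarrow\PP\LL$ is a rational map, and we write $X_h$ for the closure of its image. In the following list $r,\rho,\alpha_2,\alpha_3,\beta$ are homogeneous rational functions of degree one, possibly zero, $\epsilon\in\{0,1\}$, and
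$$
w_2=u_2+\alpha_2(u_0,u_1),\qquad w_3=u_3+\alpha_3(u_0,u_1).
$$

\begin{theorem}\label{thm: surfaces}
Let $X$ be a surface that spans $\PP\LL\cong\PP^n$, where $n\geq3$, and let $F$ be a homogeneous rational function of degree $d\neq0$. Then $\MLD=1$ if and only if
$$
X=X_h\qquad\text{and}\qquad F(\nabla h)=1
$$
for a function $h$ such that $h^d$ is rational and which, in suitable linear coordinates $u_0,\dots,u_n$, is one of the following.
\begin{enumerate}
\item[(S1)] $n=3$ and $h=u_3+r(u_0,u_1,u_2)$, where the Hessian of $r$ has rank $2$.
\item[(S2)] $n\geq3$ and $h=\theta(t)\big(c_0(t)u_0+c_2(t)u_2+\dots+c_n(t)u_n\big)$ with $t=u_1/u_0$. Here the $c_i$ are rational, $c_2,\dots,c_n$ are linearly independent over $\CC$, and $\theta$ is a root of a nonzero rational function.
\item[(S3)] $n=3$ and $h=w_2^aw_3^{1-a}$, where $a\in\mathbb{Q}\setminus\{0,1\}$ and $\alpha_2,\alpha_3$ are not both linear.
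\item[(S4)] $n=3+\epsilon$ and $h=\rho(w_2,w_3)+\beta(u_0,u_1)+\epsilon u_4$. Here $\rho$ is not linear, $\alpha_2,\alpha_3,\beta$ are not all linear, and $\beta+\epsilon u_4\neq0$.
\item[(S5)] $n=3+\epsilon$ and $h=\lambda\psi(s)\pm\mu\psi(t)+\epsilon u_4$, where $u_i=\lambda s^i+\mu t^i$ for $0\leq i\leq3$. Here $\psi$ is rational, $h$ is not linear, and the sign is $+$ if $\epsilon=1$.
\item[(S6)] $n\in\{4,5\}$ and
$$
h=l(u)+\frac{u_0u_4^2-2u_1u_3u_4+u_2u_3^2}{u_0u_2-u_1^2},
$$
where $l$ is any linear form if $n=4$, and $l=u_5$ if $n=5$.
\end{enumerate}
The solution of the homaloidal PDE is then $\Phi=d^dh^{-d}$. Every $h$ in the list arises from such a pair $(X,F)$, for every $d\neq0$ such that $h^d$ is rational.
\end{theorem}

The surfaces in (S2) are scrolls with a directrix line. Those in (S3) are developable and include the surfaces of \cite[Theorem~5.3]{Gus23}. Family (S6) consists of the Veronese surface and its projections from a point. We prove Theorem \ref{thm: surfaces} in Sections \ref{sec: support} and \ref{sec: surfaces}. As in \cite{Gus23}, the starting point is that the image of the $F$-adjoined Gauss map has order one. We combine this with Ran's classification of surfaces of order one in Grassmannians \cite{Ran86}, and integrate the resulting differential equations.

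This method says nothing when $X=\PP^2$. There $\MLD=1$ means that $\nabla F$ is a Cremona transformation. We solve this case in Sections \ref{sec: local} and \ref{sec: plane}, even for complex exponents. For a rational function $F$ one applies the next theorem to $f=F^{1/d}$.

\begin{theorem}\label{thm: plane}
Let $f=\prod f_i^{a_i}$, where the $f_i\in\CC[x,y,z]$ are pairwise non-proportional irreducible forms, $a_i\in\CC\setminus\{0\}$ and $\sum a_i\deg f_i=1$. Then $\nabla\log f$ is birational if and only if, up to a linear change of coordinates and a constant factor, $f$ is one of the following.
\begin{enumerate}
\item[(P1)] $x^ay^bz^c$ with $abc\neq0$ and $a+b+c=1$.
\item[(P2)] $z\prod_i l_i(x,y)^{a_i}$ with at least two linear forms $l_i$ and $\sum a_i=0$.
\item[(P3)] $l_1(z,w)^a\,l_2(z,w)^{1-a}$ with independent linear forms $l_1,l_2$ and $a\neq0,1$, where $w=y-x^2/z$ or $w=x^{p+1}/y^p$ for an integer $p\geq1$.
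\item[(P4)] $(z^2-x^{p+2}/y^p)^{1/2}$ with $p\geq1$ odd.
\item[(P5)] $xyz/(x^2+y^2+z^2-2xy-2yz-2zx)$.
\item[(P6)] $(xy+yz+zx)^2/(xyz)$.
\item[(P7)] $x\,(x^2+y^2+z^2)^{1/2}(x^2+y^2)^{-1/2}$.
\end{enumerate}
\end{theorem}

Such functions were studied by Fassarella and Pereira \cite{FP07}. They proved that the degree of $\nabla\log f$ is independent of the exponents when these lie in an open half-plane bounded by a line through $0$. They also found family (P2), and announced a result of Fassarella that covers products of linear forms. With exponents of both signs the degree is not determined by the curve $V(\prod f_i)$, contrary to \cite[Remark~3.10]{Gus23}. For example, it is $1$ for $F=(yz-x^2)z$ and $0$ for $F=(yz-x^2)/z$. The Euler characteristic formulas of \cite{DP03,DRGS22} therefore do not apply, and we use Newton polygons and duality instead.

The families in the two theorems may overlap. We do not treat dimension three and higher, where the problem includes the homaloidal hypersurfaces of unbounded degree from \cite{CRS08}.

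\section{Notation}

Varieties are complex and irreducible, and $X$ is never contained in the divisor of $F$. The cone over $X$ is $C_X$, and $C_X^\circ$ is its smooth locus minus the divisor of $F$. We write $e_0,\dots,e_n$ for a basis of $\LL$, $x_i$ for the coordinates on $\LL$ and $u_i$ for the dual coordinates. A rational map that is not dominant has degree $0$.

The critical pairs form the variety
$$
\xi_F=\{(x,u)\in C_X^\circ\times\LL^*\colon u=\dd_x\log F\text{ on }T_xC_X\}.
$$
It is an affine bundle over $C_X^\circ$, irreducible of dimension $\dim\LL$, and $\MLD$ is the degree of its projection to $\LL^*$. The \emph{$F$-adjoined Gauss map} $\gamma^\vee_{X,F}$ sends $[x]$ to the projectivized annihilator of $T_xC_X\cap\ker\dd_xF$. The \emph{order} of a family of linear subspaces is the number of members through a general point. The product formula \cite[Theorem~1.1]{Gus23} says that $\MLD$ is the degree of $\gamma^\vee_{X,F}$ onto its image times the order of that image, and is $0$ if $\gamma^\vee_{X,F}$ is not generically finite.

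\section{The support function of a variety with rational MLE}\label{sec: support}

This section holds in every dimension. We restate \cite[Theorems~3.1 and~3.5]{ML1} for rational $F$ in terms of the level set $F=1$, which also appears in \cite{DRGS22}. A \emph{radical form} is a nonzero function $h$ on $\LL^*$, homogeneous of degree one, such that $h^d$ is rational for some integer $d\neq0$. We work with a local branch of $h$. Euler's formula and its differential give
\begin{equation}\label{eq: euler}
u(\nabla h)=h,\qquad u(\dd\nabla h)=0.
\end{equation}
So the image of $\nabla h$ is transverse to the rays of $\LL$, and $\dim X_h$ is the rank of the Hessian of $h$.

\begin{proposition}\label{prop: support}
\leavevmode
\begin{enumerate}
\item[(a)] $\MLD=1$ if and only if $X=X_h$ and $F(\nabla h)=1$ for a radical form $h$ with $h^d$ rational. In this case $\Phi=d^dh^{-d}$.
\item[(b)] Let $h$ be a radical form with $h^d$ rational. If the general fiber of $[\nabla h]$ is irreducible, then $F(\nabla h)=1$ for some homogeneous rational function $F$ of degree $d$.
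\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\MLD=1$. The critical point $\Psi(u)$ defines a dominant rational map to $C_X$, and $u(\Psi)=d$ by Euler's formula. The function $\Phi=F\circ\Psi$ satisfies $\dd\log\Phi=u(\dd\Psi)=-(\dd u)(\Psi)$. For $h=d\,\Phi^{-1/d}$ we get $\Psi=d\,\nabla h/h$. Hence $X=X_h$ and $F(\nabla h)=(h/d)^d\Phi=1$.

Now let $h$ be a radical form with $h^d$ rational. Put $\Psi=d\,\nabla h/h$ and $\Phi=d^dh^{-d}$. Then $\Psi$ is a dominant rational map to the cone over $X_h$, and \eqref{eq: euler} gives $\dd\log\Phi=u(\dd\Psi)$. If $X=X_h$ and $F(\nabla h)=1$, then $\Phi=F\circ\Psi$, so $u\mapsto(\Psi(u),u)$ is a rational section of $\xi_F\to\LL^*$. As $\xi_F$ is irreducible of dimension $\dim\LL$, this proves (a).

In (b) the general fiber of $\Psi$ is irreducible, being isomorphic to an open part of a fiber of $[\nabla h]$. The identity $\dd\log\Phi=u(\dd\Psi)$ shows that $\Phi$ is constant on it. So $\Phi=F\circ\Psi$ for a rational function $F$ on the cone over $X_h$. This function is homogeneous of degree $d$ and extends to $\LL$ as a quotient of forms.
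\end{proof}

\begin{lemma}\label{lem: criterion}
Suppose that $[\nabla h]$ factors through a dominant map $\pi\colon\PP\LL^*\dashrightarrow B$ with irreducible general fibers, where $\dim B=\dim X_h$. If a component $Y$ of the divisor of $h^d$ dominates $B$, then $X_h=Y^\vee$ and the general fiber of $[\nabla h]$ is irreducible.
\end{lemma}
\begin{proof}
At a general point of $Y$ the map $[\nabla h]=[\nabla\log h^d]$ is the Gauss map of $Y$. Thus $X_h=Y^\vee$. By biduality \cite[Chapter~1]{GKZ94} the composition $Y\dashrightarrow B\dashrightarrow X_h$ has irreducible general fibers. So the generically finite map $B\dashrightarrow X_h$ is birational.
\end{proof}

We also need two elementary facts.

\begin{lemma}\label{lem: elementary}
\leavevmode
\begin{enumerate}
\item[(a)] Let $h_1,h_2$ be nonconstant analytic functions of disjoint sets of variables. If $(h_1+h_2)^d$ is rational, then $h_1$ and $h_2$ are rational.
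\item[(b)] Let $f_0=\prod_{i=1}^ml_i^{a_i}$ with pairwise independent binary linear forms $l_i$, where $a_i\neq0$ and $\sum a_i\neq0$. Then $\nabla\log f_0$ has degree $m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\partial h_2\neq0$ be a partial derivative. Then $\partial h_2/(h_1+h_2)$ is rational. Fixing the variables of $h_2$ at general values shows that $h_1$ is rational, and the same applies to $h_2$. For (b), the entries of $(\prod l_i)\nabla\log f_0$ are forms of degree $m-1$. They have no common zero on $V(\prod l_i)$, and none elsewhere by Euler's formula.
\end{proof}

\section{Nonlinear surfaces of maximum likelihood degree 1}\label{sec: surfaces}

The goal of this section is Theorem \ref{thm: surfaces}. We use the following theorem of Ran \cite{Ran86}, which goes back to Kummer for $n=3$. Another proof is given in \cite[Sections~2 and~3]{PS00}.

\begin{theorem}\label{thm: ran}
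Let $B\subset\mathrm{Gr}(n-2,\PP^n)$ be an irreducible surface of order one, $n\geq3$. In suitable coordinates one of the following holds.
\begin{enumerate}
\item[(a)] Each member of $B$ lies in a hyperplane of the pencil spanned by $u_0$ and $u_1$.
\item[(b)] The members of $B$ are the spaces $\{u\colon A(u)b=0\}$ for $b\in\PP^2$, where $A(u)$ is one of
$$
\begin{pmatrix}u_0&u_1&u_2\\u_1&u_2&u_3\end{pmatrix},\qquad
\begin{pmatrix}u_0&u_1&u_3\\u_1&u_2&u_4\end{pmatrix},\qquad
\begin{pmatrix}u_0&u_1&u_2\\u_3&u_4&u_5\end{pmatrix}.
$$
\end{enumerate}
\end{theorem}

In (a) the focal locus has a linear component. In (b) it is the cubic scroll defined by the maximal minors of $A$.

For the next two propositions, let $X$ be a surface spanning $\PP^n$, $n\geq3$, with $\MLD=1$, and let $h$ be as in Proposition \ref{prop: support}. By the product formula, $\gamma^\vee_{X,F}$ is birational onto a surface $B$ of order one. Let $M$ be a small open piece of the image of $\nabla h$. It is open in $\{x\in C_X^\circ\colon F(x)=1\}$. So $x\mapsto(T_xM)^\perp$ identifies $M$ with an open piece of $B$, and
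\begin{equation}\label{eq: hx}
h(u)=u(x)\qquad\text{for }u\in(T_xM)^\perp.
\end{equation}
Let $\LL_0$ be the span of all the planes $T_xM$. Then $M$ lies in a translate of $\LL_0$. Since $M$ spans $\LL$, either $\LL_0=\LL$, or we can arrange that $\LL_0=V(x_n)$ and $x_n=1$ on $M$.

\begin{proposition}\label{prop: pencil}
In case {\rm(a)} of Theorem \ref{thm: ran}, $h$ is of one of the types {\rm(S1)--(S4)}.
\end{proposition}
\begin{proof}
If $\dim\LL_0=3$, then $n=3$ and $\partial h/\partial u_3=1$. So $1/h=\partial\log h/\partial u_3$ is rational and $h$ is of type (S1). Assume now that $\dim\LL_0\geq4$.

The quotient $t=u_1/u_0$ is a nonconstant rational function on $B$, hence a function on $M$, and $T_xM$ contains $p_t=e_1-te_0$. Let $E=\langle e_0,e_1\rangle\subset\LL_0$. The projection $M\to\LL/E$ has rank one. Its image is a curve $\eta(s)=(\eta_2(s),\dots,\eta_n(s))$, where $s$ is a function on $M$. The vectors $\eta'(s)$ span $\LL_0/E$.

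Suppose first that $\dd s\wedge\dd t=0$. A curve on $M$ with constant $t$ is then tangent to $T_xM\cap E=\CC p_t$, so it is part of a line. Thus $M$ consists of points $\delta(t)+\lambda p_t$, and we may take $\delta_1=0$. By \eqref{eq: hx} we have $h=u(\delta(t))$. The functions $\delta_2,\dots,\delta_n$ are linearly independent because $M$ spans $\LL$. As $\partial\log h/\partial u_2=\delta_2/h$ is rational, so are the quotients $c_i=\delta_i/\delta_2$. This is (S2) with $\theta=\delta_2$.

Otherwise $s,t$ are local coordinates on $M$. Put $\phi(s,t)=x_0+tx_1$. The member of $B$ at $(s,t)$ is
$$
u_1=tu_0,\qquad u_0\,\partial_s\phi+\sum_{i\geq2}u_i\eta_i'(s)=0.
$$
Since $B$ has order one, its members in a general hyperplane $u_1=tu_0$ form a pencil. So for fixed $t$ the vectors $(\partial_s\phi,\eta'(s))$ span a plane, which depends rationally on $t$. This plane surjects onto $\LL_0/E$. Hence $\dim\LL_0=4$, say $\LL_0=\langle e_0,\dots,e_3\rangle$, and
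$$
\partial_s\phi=A_2(t)\eta_2'(s)+A_3(t)\eta_3'(s)
$$
with rational $A_2,A_3$. Integration gives $\phi=A_2\eta_2+A_3\eta_3+A_0(t)$. Put $\alpha_i=u_0A_i(t)$, $\beta=u_0A_0(t)$ and $\epsilon=n-3$. Then \eqref{eq: hx} becomes
$$
h=w_2\eta_2(s)+w_3\eta_3(s)+\beta+\epsilon u_4,\qquad\text{where }w_2\eta_2'(s)+w_3\eta_3'(s)=0.
$$
So $s$ is a function of $w_3/w_2$, and $h=\rho(w_2,w_3)+\beta+\epsilon u_4$ with $\nabla\rho=(\eta_2,\eta_3)$ nonconstant. The functions $\alpha_2,\alpha_3,\beta$ are not all linear, since otherwise $X_h$ would be a curve.

Replacing $u_2,u_3$ by $w_2,w_3$ is a birational change of coordinates. If $\beta+\epsilon u_4\neq0$, then $\rho$ and $\beta$ are rational by Lemma \ref{lem: elementary}(a), and we have (S4). In the remaining case $h=\rho(w_2,w_3)$. Then $[\nabla h]$ depends only on $t$ and $[\nabla\rho]$. It determines the member of $B$, hence $w_3/w_2$. So $[\nabla\rho]$ is birational, and by Lemma \ref{lem: elementary}(b) the function $\rho$ is a product of powers of two linear forms. A linear change of $u_2,u_3$ gives (S3).
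\end{proof}

\begin{proposition}\label{prop: matrices}
In case {\rm(b)} of Theorem \ref{thm: ran}, $h$ is of type {\rm(S5)} or {\rm(S6)}.
\end{proposition}
\begin{proof}
For the first matrix a general member of $B$ is given by $u_i=\lambda s^i+\mu t^i$, $0\leq i\leq3$, with $s,t$ fixed. We use $s,t$ as coordinates on $M$, and attach to $x$ the cubic $x(z)=\sum_{i\leq3}x_iz^i$. The cubics in $T_xM$ vanish at $s$ and $t$. Hence $\dd(x(s))=x'(s)\,\dd s$, so $x(s)=\psi(s)$ depends only on $s$. Likewise $x(t)=\tilde\psi(t)$. We have $\dim\LL_0=4$, so
$$
h=\lambda\psi(s)+\mu\tilde\psi(t)+\epsilon u_4,\qquad\epsilon=n-3.
$$
The rational function $h^d$ is invariant under $(\lambda,s)\leftrightarrow(\mu,t)$. If one of $\psi,\tilde\psi$ were zero, both would be, which is impossible. So both are rational by Lemma \ref{lem: elementary}(a). The involution therefore multiplies $h$ by $\pm1$, and by $+1$ if $\epsilon=1$. This is (S5).

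For the second matrix put $b=(s,t,1)$. Then $T_xM$ is spanned by $se_0+te_1+e_3$ and $se_1+te_2+e_4$. So on $M$
$$
\dd x_0=s\,\dd x_3,\qquad\dd x_2=t\,\dd x_4,\qquad\dd x_1=t\,\dd x_3+s\,\dd x_4.
$$
The first two equations show that $x_3=x_3(s)$ and $x_4=x_4(t)$. Differentiating the third gives $x_3'(s)=x_4'(t)$, which must be a nonzero constant. Up to scaling and translation, $(x_0,\dots,x_4)=-(s^2,2st,t^2,2s,2t)$. Solving $A(u)b=0$ for $s,t$ and using \eqref{eq: hx} gives (S6).

For the third matrix, the projection of $M$ to the coordinates $x_0,x_1,x_2$ maps $T_xM$ onto $\CC b$. The image of $M$ is then a curve with tangent direction $b$. This is impossible, because $b$ ranges over an open subset of $\PP^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: surfaces}]
The equivalence and the formula for $\Phi$ follow from Propositions \ref{prop: support}(a), \ref{prop: pencil} and \ref{prop: matrices}. For the last claim we check that $X_h$ is a surface spanning $\PP^n$ and that Proposition \ref{prop: support}(b) applies. In each case we factor $[\nabla h]$ through a map $\pi$ onto a surface, whose general fibers are open in linear spaces. Except in (S3), we show that $h$ has a zero on the general fiber, at a point where $h$ and $\pi$ are regular. Then Lemma \ref{lem: criterion} applies.

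(S1) Take $\pi=(u_0:u_1:u_2)$. The Hessian has rank $2$, and $h=0$ can be solved for $u_3$.

(S2) Put $c=(c_0,0,c_2,\dots,c_n)$ and $\lambda=u(c'+c\,\theta'/\theta)/u_0$. Then $\nabla h=\theta(c+\lambda p_t)$, and we take $\pi=(t,\lambda)$. Since $c_2c_3'-c_3c_2'\neq0$, the variety $X_h$ is a surface. For the same reason the equations $u(c)=0$ and $u(c')=\lambda$ can be solved for $u_2,u_3$ when $u_0=1$.

(S3) Take $\pi=(t,\lambda)$ with $t=u_1/u_0$ and $\lambda=(1-a)w_2/(aw_3)$. Then
$$
[\nabla h]=[\nabla(\alpha_2+\lambda\alpha_3):1:\lambda],
$$
where $\lambda$ is held fixed in the gradient. For general $\lambda$ the function $\alpha_2+\lambda\alpha_3$ is not linear. Its gradient then traces a plane curve with tangent direction $p_t$. So a general point of $X_h$ determines $\lambda$ and $t$.

(S4) Take $\pi=(t,w_3/w_2)$. The coordinates $(x_2,x_3)=\nabla\rho$ are nonconstant functions of $w_3/w_2$. Write $\alpha_i=u_0A_i(t)$ and $\beta=u_0A_0(t)$. Then
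$$
\partial_t\nabla h=(x_2A_2''+x_3A_3''+A_0'')\,p_t.
$$
This is nonzero, because the curve traced by $\nabla\rho$ has varying tangent direction and so is not a line. Hence the Hessian has rank $2$. On a general fiber, $h=0$ has a solution with $u_0w_2\neq0$ because $\beta+\epsilon u_4\neq0$.

(S5) Take $\pi=\{s,t\}$. The cubic attached to $x=\nabla h$ agrees to first order with $\psi$ at $s$ and with $\pm\psi$ at $t$. So $\partial_sx$ is a multiple of $(z-s)(z-t)^2$ and $\partial_tx$ is a multiple of $(z-s)^2(z-t)$. If one of them vanished identically, both would by symmetry, and $h$ would be linear. Hence the Hessian has rank $2$. As $\psi\neq0$, the equation $h=0$ has a solution with $\lambda\mu\neq0$.

(S6) Take $\pi=(s,t)$ as in Proposition \ref{prop: matrices}. Then $\nabla h$ is a translate of $-(s^2,2st,t^2,2s,2t)$, so the Hessian has rank $2$. On a fiber $h$ is linear, and its zero set does not lie in the irreducible quadric $u_0u_2=u_1^2$.

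Finally we check that $X_h$ spans $\PP^n$. In (S2) this follows from the formula for $\nabla h$. In the other cases the tangent planes to the image of $\nabla h$ are the annihilators of the fibers of $\pi$. They span either $\LL$ or $V(x_n)$, and in the latter case $x_n=1$ on the image.
\end{proof}

\begin{corollary}
Let $X$ be a surface spanning $\PP^n$, $n\geq3$, with $\MLD=1$.
\begin{enumerate}
\item[(a)] If $n\geq5$, then $X$ is the Veronese surface or a scroll of type {\rm(S2)}.
\item[(b)] If $X^\vee$ is not a hypersurface, then $n=3$ and $F$ agrees on $C_X$ with a Laurent monomial in two linear forms.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is read off from the list. By the proof above and Lemma \ref{lem: criterion}, $X^\vee$ is a hypersurface outside (S3). In (S3) we have $F=(x_2/a)^{ad}(x_3/(1-a))^{(1-a)d}$ on $C_X$.
\end{proof}

\begin{example}
Let $c(t)=(0,0,1,t,\dots,t^{n-2})$. The lines joining $c(t)$ to $p_t$ sweep out a rational normal scroll $X\subset\PP^n$. Every form $F(x_2,\dots,x_n)$ of positive degree that does not vanish on $X$ has $\MLD=1$. This is (S2), with $\Phi=d^dF(c(t))/u(c(t))^d$ and $t=u_1/u_0$.
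\end{example}

\begin{example}
In (S4) take $w_2=u_2+u_1^2/(4u_0)$ and $h=u_0-w_2-u_3^2/(4w_2)$. The image of $\nabla h$ satisfies $x_0x_2+x_1^2=x_2=x_3^2-1$. So we can take the nondegenerate quadric $F=x_3^2-x_0x_2-x_1^2$, and $X$ is the quartic surface $(x_0x_2+x_1^2)^2=x_2^2F$. By \cite[Proposition~2.7]{ML1}, this surface has Euclidean distance degree $1$ with respect to $F$.
\end{example}

\section{The local structure of homaloidal functions on the plane}\label{sec: local}

In this section and the next, $f$ is as in Theorem \ref{thm: plane} and is \emph{homaloidal}, meaning that $\varphi=\nabla\log f=(u_x,u_y,u_z)$ is birational. We ignore constant factors of $f$. Let $D=V(\prod f_i)$ and $e=\deg D$. We call $a_i$ the \emph{weight} of $V(f_i)$ and of its branches. Curves outside $D$ have weight $0$. Euler's formula reads $xu_x+yu_y+zu_z=1$. So a point outside $D$ never lies on the line to which $\varphi$ sends it, while $\varphi$ restricts to the Gauss map on $D$. Our aim in this section is to restrict the singularities of $D$.

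\begin{lemma}\label{lem: limit}
Let $\varphi_0$ be a locally uniform limit of holomorphic maps from an open subset of $\CC^m$ to $\CC^m$, each injective on a dense open set. Then $\varphi_0$ takes different values at different points where it is a local biholomorphism.
\end{lemma}
\begin{proof}
Otherwise take small disjoint balls around the two points. Their images under a map close to $\varphi_0$ contain a common open set, a contradiction.
\end{proof}

The function $g$ below is the multiplicative Legendre transform of \cite{EKP02}. We call it the \emph{dual} of $f$.

\begin{lemma}\label{lem: dual}
The function $g=1/(f\circ\varphi^{-1})$ is homaloidal, with $\nabla\log g=\varphi^{-1}$. If $C\subset D$ is a nonlinear component of weight $a$, then $a\neq1$ and $C^\vee$ has weight $1-a$ for $g$.
\end{lemma}
\begin{proof}
Differentiating $u(\varphi^{-1}(u))=1$ gives $\dd\log g=-u(\dd\varphi^{-1})=(\dd u)(\varphi^{-1})$. The Cremona map $\varphi$ sends $C=V(f_i)$ onto $C^\vee$, so it is a local isomorphism at a general point of $C$. There $f_i\varphi$ is regular and nonzero, and $g(f_i\varphi)=f_i/f$ has order $1-a$. Finally $\varphi^{-1}$ sends a general tangent line of $C$ to a point on that line. So $C^\vee$ has nonzero weight.
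\end{proof}

A \emph{flag} $(P,L)$ consists of a line $L$ and a point $P\in L$. We choose coordinates with $P=(0:0:1)$ and $L=V(y)$, such that $V(x)$ is not tangent to $D$ at $P$. Near $P$ we have
\begin{equation}\label{eq: roots}
f(x,y,1)=\text{unit}\cdot\prod_j(y-y_j(x))^{a_j}.
\end{equation}
The \emph{roots} $y_j$ are distinct Puiseux series of order at least $1$, and $a_j$ is the weight of the corresponding branch. A root of finite order greater than $1$ belongs to a nonlinear component, so its weight is neither $0$ nor $1$.

\begin{lemma}\label{lem: cluster}
At most two roots have a given leading term $\zeta x^\nu$ with $1<\nu<\infty$. If there are two, then their weights add up to $1$.
\end{lemma}
\begin{proof}
Let $y_1$ be such a root and let $\kappa>\nu$ be rational. Call $J=\{j\colon\mathrm{ord}(y_j-y_1)\geq\kappa\}$ a \emph{cluster}. For $j\in J$ write $y_j=y_1+\sigma_jx^\kappa+\cdots$, and put $R(\sigma)=\sum_{j\in J}a_j/(\sigma-\sigma_j)$. We claim that if $R\neq0$, then $\sigma-1/R(\sigma)$ has degree at most $1$.

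Substitute $y=y_1(x)+\sigma x^\kappa$, with $\sigma$ away from the $\sigma_j$ and the zeros of $R$. By \eqref{eq: roots}, as $x\to0$,
$$
u_y=x^{-\kappa}(R(\sigma)+o(1)),\qquad u_x+y_1'u_y=O(1/x).
$$
The line $\varphi(x,y,1)$ passes through $(x,y-1/u_y)$ and has slope $-u_x/u_y=y_1'(x)+O(x^{\kappa-1})$. This slope equals $y_1'(x^*)$ for some $x^*=x+O(x^{\kappa-\nu+1})$. So the line is the tangent to $y_1$ at $x^*$, shifted vertically by
$$
\Delta=\sigma x^\kappa-1/u_y+O(x^{2\kappa-\nu})=x^\kappa\big(\sigma-1/R(\sigma)+o(1)\big).
$$
Put $x=\eps s$ with $s$ near $1$. The map $(s,\sigma)\mapsto(x^*/\eps,\Delta/(x^*)^\kappa)$ is generically injective because $\varphi$ is. As $\eps\to0$ it tends to $(s,\sigma-1/R(\sigma))$. The claim follows from Lemma \ref{lem: limit}.

We now show by induction on $|J|$ that a cluster with $|J|\geq2$ has two elements and total weight $1$. Take $\kappa$ maximal for the given $J$. The values $\sigma_j$ split $J$ into $m\geq2$ smaller clusters, whose total weights $A_1,\dots,A_m$ are nonzero by induction. Then $\sigma-1/R$ has degree $m-1$ if $\sum A_i=1$, and degree $m$ otherwise. So $m=2$ and $A_1+A_2=1$. Neither $A_i$ equals $1$, so both smaller clusters are singletons.
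\end{proof}

For $1\leq\nu\leq\infty$ give $x,y,z$ the orders $1,\nu,0$, where $\nu=\infty$ means the orders $0,1,0$. Let $\ini_\nu f$ be obtained by replacing each $f_i$ by its part of lowest order. This is a limit of translates of $f$ under diagonal matrices. By Lemma \ref{lem: limit}, the map $\nabla\log\ini_\nu f$ has degree at most $1$.

Let $1<\nu<\infty$. If $\nu$ is not the order of a root, then every $\ini_\nu f_i$ is a monomial. If it is, we call $\ini_\nu f$ an \emph{edge} of the flag, of \emph{slope} $\nu$. Write $\nu=q/p$ in lowest terms and $k=q-p$. Then
\begin{equation}\label{eq: edge}
\ini_\nu f=x^{v_1}y^{v_2}z^{v_3}\prod_{j=1}^m(1-\tau/c_j)^{A_j},\qquad\tau=\frac{x^q}{y^pz^k},
\end{equation}
with $v_1+v_2+v_3=1$, $m\geq1$ and distinct $c_j\neq0$. Each $A_j$ is the total weight of the roots with one given leading term. By Lemma \ref{lem: cluster} it is nonzero, and it equals $1$ exactly when there are two such roots. Put $\delta=(q,-p,-k)$. We call $v$ the \emph{start} and $v+(\sum A_j)\delta$ the \emph{end} of \eqref{eq: edge}.

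\begin{lemma}\label{lem: table}
Consider a function of the form \eqref{eq: edge} with all $A_j\neq0$. Its logarithmic gradient has degree at most $1$ if and only if, after scaling the variables, it is of one of the types below or of one of the types {\rm Y0}, \dots, {\rm Y4} obtained by exchanging $y\leftrightarrow z$ and $p\leftrightarrow k$. Here $w=x^q/y^p$, $a\neq0,1$, $b=1-a$ and $c\neq0$.
$$
\begin{array}{c|c|c|c|c}
\text{type}&(p,k)&\text{function}&\text{start}&\text{end}\\ \hline
\mathrm{Z0}&(1,1)&(yz-x^2)^ay^{1-2a}&(0,b,a)&(2a,1-2a,0)\\
\mathrm{Z1}&(p,1)&(z-w)^az^b&(0,0,1)&(aq,-ap,b)\\
\mathrm{Z2}&(p,1)&(z-w)^aw^b&(bq,-bp,a)&(q,-p,0)\\
\mathrm{Z3}&(p,1)&(z-w)^a(z-cw)^b&(0,0,1)&(q,-p,0)\\
\mathrm{Z4}&(p,2)&(z^2-w)^{1/2}&(0,0,1)&(q/2,-p/2,0)
\end{array}
$$
The degree is $0$ for {\rm Z3} and {\rm Y3} with $c=1$, and it is $1$ in all other cases.
\end{lemma}
\begin{proof}
Put $\rho=\sum A_j\tau/(\tau-c_j)$. Then $(xu_x,yu_y,zu_z)=v+\rho\delta$. So $\tau^*=u_x^qu_y^{-p}u_z^{-k}$ satisfies
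$$
\tau\tau^*=\Pi(\rho):=\frac{(v_1+q\rho)^q}{(v_2-p\rho)^p(v_3-k\rho)^k}.
$$
The point $(x,y,z)$ is determined by $u$ and $\tau$. Hence the degree of the gradient is the degree of $\tau^*$ as a function of $\tau$. This degree is $m\deg\Pi+1-i_0-i_\infty$, where $i_0=1$ if $\rho(0)=0$ is a zero of $\Pi$, $i_\infty=1$ if $\rho(\infty)=\sum A_j$ is a pole of $\Pi$, and both are $0$ otherwise. So the condition is
$$
m\deg\Pi\leq i_0+i_\infty.
$$

Suppose that the line $v+\CC\delta$ contains $(0,0,1)$. Then $\Pi$ is the $k$th power of a M\"obius function. We have $i_0=1$ when the start is $(0,0,1)$, and $i_\infty=1$ when the last entry of the end is $0$. For $(m,k)=(1,1)$ we obtain Z1, Z2, and Z3 with $c=1$. For $(m,k)=(2,1)$ we obtain Z3 with $c\neq1$, and for $(m,k)=(1,2)$ we obtain Z4. A line through $(0,1,0)$ gives Y1, \dots, Y4 in the same way. For any other line $\deg\Pi=q$. Then $q=2$ and $m=i_0=i_\infty=1$, which gives Z0 and Y0.
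\end{proof}

For $a=1/2$ the types Z0 and Y0 agree, and we count this edge as Y0 only. An edge comes from $2p$ roots in types Z3 and Y3, and from $p$ roots otherwise.

Let $a_L$ be the weight of $L$ and let $a_P=\sum a_i\,\mathrm{mult}_Pf_i$. We can write $\ini_1f=z^{1-a_P}f_P(x,y)$ and $\ini_\infty f=y^{a_L}f_L(x,z)$. Let $a_{P,L}$ be the exponent of $y$ in $f_P$, and $a_{L,P}$ the exponent of $x$ in $f_L$. The start and the end of an edge are the exponents of $\ini_\nu f$ for $\nu$ just below and just above its slope. So the edges of a flag, ordered by slope, form a path
\begin{equation}\label{eq: path}
\text{from }(a_P-a_{P,L},\,a_{P,L},\,1-a_P)\quad\text{to }(a_{L,P},\,a_L,\,1-a_L-a_{L,P}).
\end{equation}
We call these two vectors the start and the end of the flag. They agree if there is no edge.

The dual flag $(L^\vee,P^\vee)$ has coordinates $(u_x,u_z,u_y)$. The dual of a branch of order $q/p$ has order $q/k$ at the dual flag. By Lemma \ref{lem: dual}, every edge of $f$ therefore has a \emph{dual edge} for $g$, of slope $q/k$.

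\begin{lemma}\label{lem: edges}
\leavevmode
\begin{enumerate}
\item[(a)] If a flag has more than one edge, then it has two, of types {\rm Z1} and {\rm Y2} in this order.
\item[(b)] Duality preserves the set of edges of types {\rm Z3}, {\rm Y3} with $c=1$, and the set of edges of types {\rm Z0}, {\rm Y0}. On the remaining edges it acts by ${\rm Z1}\leftrightarrow{\rm Y2}$, ${\rm Z2}\leftrightarrow{\rm Y1}$, ${\rm Z3}\leftrightarrow{\rm Y3}$ and ${\rm Z4}\leftrightarrow{\rm Y4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every end in the table has nonzero first entry. The only starts with this property are those of Z2 and Y2, and they have no zero entry. The only ends with no zero entry are those of Z1 and Y1. So there are two edges, with indices $1$ and $2$. Their directions $\delta$ differ, so their lines cannot both contain $(0,0,1)$ or both contain $(0,1,0)$. Finally Z1 and Z2 have slope at most $2$, while Y1 and Y2 have slope at least $2$.

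(b) Suppose that an edge is homaloidal. Passing to the limit in $\varphi^{-1}\circ\varphi=\mathrm{id}$ shows that its dual function is the dual edge. So the edges that are not homaloidal correspond to each other. Two dual homaloidal edges have the same line $v+\CC\delta$, up to the exchange of the last two entries, and the same function $\tau\tau^*$. This determines the type, except that it does not distinguish the indices $1$ and $2$. For these indices $\tau$, $\tau^*$ and $\tau\tau^*$ all have degree $1$. If both edges had index $1$, then $\tau$ and $\tau^*$ would have a common zero. If both had index $2$, they would have a common pole. Either contradicts $\deg(\tau\tau^*)=1$.
\end{proof}

\begin{definition}
A point $P\in D$ is \emph{balanced} if $\ini_1f=z$.
\end{definition}

\begin{lemma}\label{lem: pointsandlines}
\leavevmode
\begin{enumerate}
\item[(a)] If $a_P\neq0$, then $D$ has at most two tangent lines $L$ at $P$, and each has $a_{P,L}\neq0$.
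\item[(b)] If $a_L\neq0,1$, then $L$ meets the other components of $D$ in at most two points $P$. Each has $a_{L,P}\neq0$, and these numbers add up to $1-a_L$.
\item[(c)] If a flag $(P,L)$ has an edge of type {\rm Z1}, {\rm Z3} or {\rm Z4}, then $P$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_P$ be the exceptional curve over $P$. If $f_P$ is nonconstant, then $\varphi$ restricts on $E_P$ to the map $[\nabla\log f_P:0]$ to the line $P^\vee$.

(a) This restriction is constant or birational. So $f_P$ has at most two distinct factors, by Lemma \ref{lem: elementary}(b). Let $L$ be a tangent line. If $(P,L)$ has no edge, then $L\subset D$ and $a_{P,L}=a_L\neq0$. Otherwise we use that the only start in the table with middle entry $0$ is $(0,0,1)$, for which $a_P=0$.

(b) The logarithmic gradient of $y^{a_L}f_L$ has degree at most $1$, and $f_L$ has degree $1-a_L\neq0$. So $f_L$ has at most two distinct factors. Suppose that another component meets $L$ at $P$ and $a_{L,P}=0$. Then $(P,L)$ has no edge, so $a_P=a_{P,L}=a_L\neq0$ and $D$ has a second tangent line at $P$. This contradicts (a).

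(c) The edge is the first one of the flag, so $a_P=0$. Suppose that $f_P$ is nonconstant. It has degree zero, so $\varphi$ maps $E_P$ onto $P^\vee$ by $(x:y)\mapsto(-y:x:0)$. Since $g(x\varphi)=x/f$ has order $1$ along $E_P$, the line $P^\vee$ has weight $1$ for $g$. On the other hand, the dual edge has index $2$, $3$ or $4$ and is the last edge of the dual flag, by Lemma \ref{lem: edges}. So this weight is the middle entry of its end, which is zero or negative.
\end{proof}

\section{Planes of maximum likelihood degree 1}\label{sec: plane}

We now prove Theorem \ref{thm: plane}. Most types of edges force $f$ to have a continuous symmetry. In the absence of a symmetry we show that $D$ consists of a conic and three lines.

\begin{definition}
We call $f$ \emph{symmetric} if it is annihilated by a linear vector field whose matrix $A$ has rank $2$.
\end{definition}

The condition says that $u(Ax)=0$ on the graph of $\varphi$. So $f$ is symmetric if and only if $g$ is.

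\begin{proposition}\label{prop: easy}
If $D$ is a union of lines or $f$ is symmetric, then $f$ is of one of the types {\rm(P1)--(P4)}. All functions of these types are homaloidal.
\end{proposition}
\begin{proof}
Let $D$ be a union of lines. They are not concurrent, as $\varphi$ is dominant. By Lemma \ref{lem: pointsandlines}(b), a line containing three singular points of $D$ has weight $1$. The weights add up to $1$, so if $D$ has only nodes, then $e=3$ and we have (P1). Otherwise at least three lines pass through a point $P$, and $a_P=0$ by Lemma \ref{lem: pointsandlines}(a). Each line not through $P$ has weight $1$, so there is exactly one. This is (P2). Conversely, in (P2) we recover $y/x=-u_x/u_y$, then $x$, and $z=1/u_z$. The case (P1) is clear.

Now let $f$ be symmetric with a nonlinear component $C$. Let $G\subset\mathrm{PGL}_3$ be the Zariski closure of $\exp(\CC A)$. It is connected, commutative and nontrivial. It preserves all components of $D$ and acts faithfully on $C$, so $\dim G=1$.

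If $G$ is a torus, its invariant curves are the coordinate lines and the level curves of a monomial $\tau$ as in \eqref{eq: edge}. So $f$ is one of the homaloidal functions of Lemma \ref{lem: table}. These are of type (P3) or (P4).

If $G$ is unipotent, then $A$ is nilpotent of rank $2$. In suitable coordinates the invariant curves are $z=0$ and $yz-x^2=cz^2$. Thus $f=f_0(z,w)$ with $w=y-x^2/z$. We have
$$
u_x=-2(x/z)u_y,\qquad u_y=\partial_w\log f_0,\qquad u_z=\partial_z\log f_0+(x/z)^2u_y,
$$
and $x/z,z,w$ are birational coordinates. So $f$ is homaloidal if and only if $f_0$ is. By Lemma \ref{lem: elementary}(b) this is (P3) with $w=y-x^2/z$. The other functions in (P3) and (P4) are of type (P1) or homaloidal by Lemma \ref{lem: table}.
\end{proof}

\begin{lemma}\label{lem: symmetric}
The function $f$ is symmetric in each of the following cases.
\begin{enumerate}
\item[(a)] $D$ has a point of multiplicity $e-1$, or a balanced point of multiplicity $e-2$.
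\item[(b)] Some flag has an edge of type {\rm Z0}, {\rm Z2}, {\rm Z3} or {\rm Z4}.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The entries of $(\prod f_i)\varphi$ are forms of degree $e-1$. At a point $P$ they vanish to order at least $\mathrm{mult}_PD-1$, and at least $\mathrm{mult}_PD$ if $P$ is balanced. In both cases the order is at least $e-2$, so $\varphi$ maps a general line through $P$ onto a line. Exactly one of these image lines passes through a general point. Hence they form a pencil, projectively parametrized by the lines through $P$. This means that $u(Ax)=0$ on the graph of $\varphi$ for a linear map $A$ with kernel $P$.

(b) By Lemma \ref{lem: edges} this is the only edge of its flag $(P,L)$. Its end shows that $a_L\neq0,1$ and $a_{L,P}=1-a_L$. By Lemma \ref{lem: pointsandlines}(b), the line $L$ meets the other components only at $P$. If the edge comes from $N$ roots, then B\'ezout's theorem gives
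$$
e-1=\mathrm{mult}_PD-1+Nk/p.
$$
For Z0 and Z2 we have $Nk/p=1$. For Z3 and Z4 we have $Nk/p=2$, and $P$ is balanced. Now apply (a).
\end{proof}

From now on we assume that $f$ is not symmetric and that $D$ has a nonlinear component. The same then holds for $g$. By Lemmas \ref{lem: symmetric} and \ref{lem: edges}(b), every edge of $f$ or $g$ has type Y0, Z1, Y2 or T. Here T denotes Y3 with $c=1$ and $k=1$. Indeed, the dual of Y3 with $c=1$ and $k\geq2$ has slope less than $2$, so it is of type Z3.

\begin{lemma}\label{lem: nocusp}
Let $x,y,z$ be any linear coordinates and $W=\log f(x,y,1)$. Then $\dd W$ does not vanish along a branch $y=\zeta x^{(p+1)/p}+\cdots$ outside $D$ with $\zeta\neq0$ and $p\geq2$.
\end{lemma}
\begin{proof}
Suppose that it does. Adding a multiple of $y$ to $x$, we may use \eqref{eq: roots}. Put $q=p+1$ and $\tau=x^q/y^p$. Along the branch $\tau$ tends to some $\tau_0\neq0,\infty$.

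Assume first that there is an edge of slope $q/p$. As $q/p<2$, it has type Z1, say $(1-\tau)^a$. If $\tau_0\neq1$, then $yu_y$ tends to $ap\tau_0/(1-\tau_0)\neq0$ along the branch. If $\tau_0=1$, then exactly one root has the same leading term as the branch, and $yu_y$ is unbounded by \eqref{eq: roots}. Both cases contradict $u_y=0$.

So every $\ini_{q/p}f_i$ is a monomial, and on $(\CC^*)^2$ we have an expansion
$$
W(\eps^px,\eps^qy)=\mathrm{const}(\eps)+v_1\log x+v_2\log y+\sum_{\lambda\geq1}\eps^\lambda W_\lambda(x,y)
$$
with Laurent polynomials $W_\lambda$. The vanishing of $\dd W$ along the branch gives $v_1=v_2=0$. It also gives $\dd W_\lambda=0$ along $\tau=\tau_0$ for the first nonzero $W_\lambda$. At the point $(\eps^px,\eps^qy,1)$ we have $u_z\to1$, and
$$
(\eps^{p-\lambda}u_x/u_z,\ \eps^{q-\lambda}u_y/u_z)\longrightarrow\nabla W_\lambda=:(\omega_1,\omega_2).
$$
By Lemma \ref{lem: limit}, the map $\nabla W_\lambda$ has degree at most $1$.

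We use the coordinates $\theta=y/x$ and $\tau$ on $(\CC^*)^2$. Then $W_\lambda=\theta^\lambda S(\tau)$, where the Laurent polynomial $S$ has a multiple zero at $\tau_0$. With $\sigma=\tau S'/S$ we find
$$
\frac{\omega_1}{\omega_2}=\theta\,\frac{q\sigma-\lambda}{\lambda-p\sigma},\qquad
\omega_2\Big(\frac{\omega_2}{\omega_1}\Big)^{\lambda-q}=\frac{S}{\tau}\,(\lambda-p\sigma)^{\lambda-p}(q\sigma-\lambda)^{q-\lambda}=:N(\tau).
$$
So $\nabla W_\lambda$ has the same degree as $N$. Now $N(\tau_0)=0$, because $\sigma$ has only a simple pole at $\tau_0$. We reach a contradiction by finding a second zero $\tau_1\in\PP^1$.

If $\lambda<q$, choose $\tau_1$ with $\sigma(\tau_1)=\lambda/q$. The values $\sigma(0)$ and $\sigma(\infty)$ are integers, so $\tau_1\in\CC^*$ and $N(\tau_1)=0$. If $\lambda\geq q$, choose $\tau_1$ with $\sigma(\tau_1)=\lambda/p$. Again $N(\tau_1)=0$ if $\tau_1\in\CC^*$. If $\tau_1\in\{0,\infty\}$, then $j=\lambda/p\geq2$ is an integer and $S/\tau$ behaves like $\tau^{j-1}$ at $\tau_1$. So $N$ vanishes there to order at least $p(j-1)-(j-1)>0$.
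\end{proof}

\begin{lemma}\label{lem: simple}
If $(P,L)$ has an edge of type {\rm Z1}, then $p=1$ and $L$ is the only tangent line of $D$ at $P$.
\end{lemma}
\begin{proof}
The point $P$ is balanced. So for each tangent line $L_i$ of $D$ at $P$, the flag $(P,L_i)$ starts at $(0,0,1)$. It has an edge, since otherwise $L_i$ would be a component of weight $0$. Its first edge has type Z1, with some parameter $p_i$. For general $(x,y)$ we can write
$$
\log f(\eps x,\eps y,1)=\mathrm{const}+\eps R(x,y)+O(\eps^2),
$$
where $R$ is rational and homogeneous of degree one. Up to a linear form, $R$ is a sum over the branches of $D$ at $P$. A branch of weight $a$ whose local equation has homogeneous parts $\beta_m+\beta_{m+1}+\cdots$ contributes $a\beta_{m+1}/\beta_m$. The branch of the Z1 edge thus contributes a pole of order $p_i$ along $L_i$. A subsequent Y2 edge contributes a pole only if its slope is $2$. That pole is simple, and in that case $p_i\geq2$. Hence the poles of $R$ are the lines $L_i$, with orders $p_i$.

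Write $R=x\,r(y/x)$. Its Hessian is $H\cdot(x\,\dd y-y\,\dd x)^2$ with $H=r''(y/x)/x^3$. The function $H$ has degree $-3$ and poles of orders $p_i+2$. So it has $\sum(p_i+2)-3$ zeros on $\PP^1$, and it suffices to show that it has none.

Suppose that $H$ has a zero. Change the coordinates $x,y$ so that it lies at $t=y/x=0$. Adding a linear form in $x,y$ to $z$ changes $R$ by an arbitrary linear form. So we may assume that $r(t)$ vanishes to order $m\geq3$ at $0$. The map $\varphi$ sends the exceptional curve $E_P$ onto the curve $\Gamma$ parametrized by $(r-tr':r':1)$. The first two entries have orders $m$ and $m-1$. The inverse $\varphi^{-1}$ contracts $\Gamma$ to $P$. A general line in $\Gamma$ misses $P$, so $\Gamma$ has weight $0$ for $g$. Hence $\dd\log g(u_x,u_y,1)$ vanishes along $\Gamma$. This contradicts Lemma \ref{lem: nocusp} for $g$.
\end{proof}

By duality every edge of type Y2 has $k=1$. So all edges have slope $2$, and each flag has at most one. Let $P$ lie on a nonlinear branch of weight $a$ with tangent line $L$. By \eqref{eq: path} and Lemmas \ref{lem: pointsandlines}(a) and \ref{lem: simple}, there are four possibilities.
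\begin{enumerate}
\item[Y0:] $P$ is a smooth point of $D$.
\item[T:] $a_P=1$. The germ of $D$ consists of two smooth nonlinear branches of weights $a$ and $1-a$, or of one branch of multiplicity $2$ with $a=1/2$.
\item[Z1:] $P$ is balanced. The germ of $D$ consists of $L$, with weight $-a$, and the smooth branch, which is simply tangent to $L$. The flag ends at $(2a,-a,1-a)$.
\item[Y2:] The branch is smooth, $L\not\subset D$, and the flag starts at $(2-2a,a,a-1)$.
\end{enumerate}
In particular, a nonlinear component of weight $a\neq1/2$ has no singular branches and no flexes. Its degree $n$, class $n^\vee$ and genus $\mathfrak g$ then satisfy $n^\vee=2n+2\mathfrak g-2$ and $n=2n^\vee+2\mathfrak g-2$. So it is a conic. We also record that
\begin{equation}\label{eq: start}
\text{the start $v$ of an edge satisfies $v_1=0$ or $v_1=-2v_3$.}
\end{equation}

\begin{lemma}\label{lem: tangent}
Let $(P,L)$ have an edge of type {\rm Z1} with weight $a$. Then one of the following holds.
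\begin{enumerate}
\item[(i)] $a=-1$.
\item[(ii)] $a=1/3$, and $L$ is tangent at a second point to a nonlinear branch of weight $1/3$.
\item[(iii)] $a=1/2$, and $L$ meets the other components in exactly one further point $P'$. Here $a_{P'}=0$ and $(P',L)$ has no edge.
\end{enumerate}
Dually, an edge of type {\rm Y2} has $a\in\{2,2/3,1/2\}$.
\end{lemma}
\begin{proof}
Let $a\neq-1$. Then $a_L=-a\neq0,1$ and $a_{L,P}=2a\neq1-a_L$. By Lemma \ref{lem: pointsandlines}(b) there is exactly one further point $P'$, and $(P',L)$ ends at $(1-a,-a,2a)$. If this flag has an edge, it is of type Z1 because $L\subset D$. Comparing with the end $(2a',-a',1-a')$ gives $a=a'=1/3$.

If the flag has no edge, then $a_{P'}=1-2a$. Suppose that $a\neq1/2$. By Lemma \ref{lem: pointsandlines}(a) there is exactly one other tangent line $L'$ at $P'$, and $(P',L')$ starts at $(-a,1-a,2a)$. By \eqref{eq: start} it has no edge. So $D=L\cup L'$ near $P'$, and B\'ezout's theorem on $L$ gives $e-1=2+1$. Then $P$ is a balanced point of multiplicity $e-2$, and $f$ is symmetric by Lemma \ref{lem: symmetric}(a). This is a contradiction.
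\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: plane}]
Let $f$ be homaloidal. By Proposition \ref{prop: easy} we may assume that $f$ is not symmetric and that $D$ has a nonlinear component.

Suppose first that some nonlinear component $C$ has weight $a\neq1/2$. Replacing $f$ by its dual if necessary, we assume that $\mathrm{Re}\,a\leq1/2$. Then $C$ is a conic, and it has no point of type Y2 by Lemma \ref{lem: tangent}. Every other component meets $C$. So the other components are $r$ tangent lines of weight $-a$ and $s$ conics of weight $1-a$. As $f$ has degree one,
$$
2a-ra+2s(1-a)=1.
$$
If $r=0$, then $s\neq1$ and $a=(2s-1)/(2s-2)$, which equals $1/2$ or exceeds $1$. So $r>0$ and Lemma \ref{lem: tangent} applies. Case (ii) is impossible, since $C$ has no bitangent and the other conics would have weight $2/3$. Thus $a=-1$ and $r+4s=3$. So $D$ is a conic of weight $-1$ with three tangent lines of weight $1$. This is (P5). Hence the original $f$ is (P5) or its dual, which we identify with (P6) below.

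Suppose now that all nonlinear components have weight $1/2$, and let $C$ be their union. At a point of type Y2 we have $a_P=3/2$. There is exactly one other tangent line, and its flag starts at $(1/2,1,-1/2)$. By \eqref{eq: start} this flag has no edge, so the line lies in $D$ with weight $1$. Every line in $D$ meets $C$. So it either has weight $1$, or it is the tangent line at a point of type Z1 and has weight $-1/2$.

If there were no point of type Z1, then $\deg f=1$ would force $D$ to be a conic, and $f$ would be symmetric. So take $P,L,P'$ as in Lemma \ref{lem: tangent}(iii). A point $P''\in C$ with $a_{P''}=0$ has type Z1, and the only line of $D$ through it is its tangent. Since $(P',L)$ has no edge, it follows that $P'\notin C$. Hence $L$ meets $C$ only at $P$, and $C$ is a conic. All lines of $D$ pass through $P'$. Their weights add up to $0$, and at most two of them are tangent to $C$. So there are two tangent lines of weight $-1/2$ and one more line, of weight $1$. This configuration is projectively unique and gives (P7).

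It remains to check the three sporadic functions. For (P5), let $Q$ be the denominator, and put $\xi=y+z-x$, $\eta=z+x-y$ and $\zeta=x+y-z$. Then
$$
\Big(\frac1{u_x},\frac1{u_y},\frac1{u_z}\Big)=-\frac Q2\Big(\frac1\eta+\frac1\zeta,\ \frac1\zeta+\frac1\xi,\ \frac1\xi+\frac1\eta\Big).
$$
So $\varphi$ is a composition of linear maps and two standard quadratic transformations. Using $Q=-(\xi\eta+\eta\zeta+\zeta\xi)$ we obtain
$$
\frac{(u_xu_y+u_yu_z+u_zu_x)^2}{u_xu_yu_z}=-\frac{Q}{xyz}=-\frac1f.
$$
Thus the dual of (P5) is (P6), which is therefore homaloidal. For (P7) put $(\omega_1,\omega_2,\omega_3)=\frac12\nabla(f^2)$. Then
$$
\omega_1=x\Big(1+\frac{\omega_2^2}{\omega_3^2}\Big),\qquad \omega_2=-\frac{y\,\omega_3^2}{x^2},\qquad \omega_3=\frac{x^2z}{x^2+y^2}.
$$
These equations can be solved rationally for $x$, $y$ and $z$, in this order.
\end{proof}

\end{document}
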